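\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cn}{{\tilde{c}_1}}


\begin{document}

\title{Double point cobordism by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Pandharipande proved that, in characteristic 0, the
algebraic cobordism of Levine and Morel is presented by double point
relations. We give a short proof. One deformation to the normal cone
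yields a divided difference formula for operations depending on line
bundles. Iterating the formula produces the formal group law, and
cancelling a unit in it produces the section axiom. The argument starts
from the definitions of the two theories. It uses Bertini's theorem, but
not resolution of singularities.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Algebraic cobordism has two presentations. In the first, due to Levine
and Morel \cite{LM}, cycles carry line bundles and a formal group law
is imposed. In the second, due to Levine and Pandharipande \cite{LP},
cycles are smooth varieties and all relations come from degenerations.

The difficulty in comparing them is to recover from degenerations both
the formal group law and the \emph{section axiom}, which says that a
smooth divisor represents the first Chern class of its line bundle.
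We derive both from the same double point relation.

\subsection{Conventions}
The ground field $k$ has characteristic 0. We write $\Sch_k$ for
separated $k$-schemes of finite type and $\Sm_k$ for the smooth
quasi-projective ones. Smooth morphisms are assumed quasi-projective.
Smooth divisors may be disconnected or empty. The bundle $\P(V)$
parametrizes rank one quotients of $V$. Pull-backs of line bundles are
often left implicit.

\subsection{Double point cobordism}
Let $W\in\Sm_k$. Call $\pi:W\to\P^1$ a \emph{double point degeneration}
if the fiber over $0$ is the sum $A+B$ of two smooth divisors meeting
transversely. If $N$ is the normal bundle of $D=A\cap B$ in $A$, the
normal bundle in $B$ is $N^{-1}$. Set
$$\P(\pi)=\P_D(O\oplus N),$$
regarded as a $W$-scheme through $D\subset W$.

For $X\in\Sch_k$, the group $\omega_*(X)$ has a generator $[f:Y\to X]$
for each isomorphism class of projective morphisms with $Y\in\Sm_k$.
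Disjoint union is addition, and the grading is by $\dim Y$. There is a
\emph{double point relation}
\begin{equation}\label{dpr}
[W_\zeta\to X]=[A\to X]+[B\to X]-[\P(\pi)\to X]
\end{equation}
for each projective $W\to X$, each double point degeneration
$\pi:W\to\P^1$, and each regular value $\zeta\in\P^1(k)$ with fiber
$W_\zeta$. These are the relations of \cite{LP}: we may treat the
components of $W$ separately, and $W\to X$ is projective exactly when
$W\to X\times\P^1$ is.

Composition, fiber product, and product preserve the relations. They
define push-forwards $f_*$ for projective $f$, pull-backs $g^*$ for
smooth $g$, and external products. The base change identity
$g^*f_*=f'_*g'^*$ holds already on generators. Each $\omega_*(X)$ is a
module over the commutative ring $\omega_*(k)=\omega_*(\Spec k)$, and
$f_*$ and $g^*$ are linear. For $Y\in\Sm_k$, let $1_Y=[\id:Y\to Y]$.

\subsection{Algebraic cobordism}
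The definition of the Levine--Morel theory $\Omega_*$ is recalled in
Section \ref{Om}. Our purpose is to reprove the main result of
\cite{LP}.

\begin{thm}[Levine--Pandharipande]\label{main}
For every $X\in\Sch_k$, the rule $[f:Y\to X]\mapsto[f:Y\to X]$ defines
an isomorphism of graded groups
$$\vartheta:\omega_*(X)\to\Omega_*(X),$$
compatible with projective push-forward, smooth pull-back, and
external products.
\end{thm}

In particular, $\omega_*$ inherits from $\Omega_*$ the structure of an
oriented Borel--Moore functor of geometric type, as asserted in
\cite[Theorem 2]{LP}.

\subsection{Operations}\label{ops}
An \emph{operation} $\Phi$ in $r$ variables assigns an additive map
$$\Phi(L_1,\dots,L_r):\omega_*(X)\to\omega_*(X)$$
to each $X\in\Sm_k$ and each $r$-tuple of isomorphism classes of
\emph{globally generated} line bundles on $X$. We require
\begin{align*}
f_*\circ\Phi(f^*L_1,\dots,f^*L_r)&=\Phi(L_1,\dots,L_r)\circ f_*,\\
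\Phi(g^*L_1,\dots,g^*L_r)\circ g^*&=g^*\circ\Phi(L_1,\dots,L_r)
\end{align*}
for projective $f$ and smooth $g$ in $\Sm_k$. No condition is placed on
degrees. The basic example is the operator $c(L)$ of Section \ref{cc1},
which cuts a cycle by a general section of $L$.

\begin{thm}\label{taylor}
For every operation $\Phi$, there is a unique power series
$P\in\omega_*(k)[[u_1,\dots,u_r]]$ with
$$\Phi(L_1,\dots,L_r)=P\big(c(L_1),\dots,c(L_r)\big).$$
\end{thm}

Both theorems rest on a formula proven in Section \ref{dd}. In one
variable, it reads
\begin{equation}\label{intro}
\big(\Phi(L)-\Phi(M)\big)(1_Y)=\partial\Phi(L,M)[D\to Y].
\end{equation}
Here $D\subset Y$ is a smooth divisor, $L\cong M(D)$, and
$\partial\Phi$ is another operation. The bundles $L$ and $M$ are
globally generated, but $O(D)$ need not be.

With $M=O$, iteration of \eqref{intro} gives Theorem \ref{taylor}. The
formal group law is the series of the operation $c(L\otimes M)$
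(Section \ref{fgl}). With $\Phi=c$, the operator $\partial\Phi(L,M)$ is
invertible, and solving \eqref{intro} for $[D\to Y]$ gives the section
axiom (Section \ref{sect}). Theorem \ref{main} follows in Section
\ref{final}.

\subsection{Earlier work}
The plan of inverting $\vartheta$ by constructing Chern classes on
$\omega_*$ is that of \cite{LP}. We also keep, with full proofs, three
elementary steps from there: the construction of $\vartheta$, the
definition of $c(L)$ for globally generated $L$, and its extension by
formal subtraction \cite[Sections 5.4, 6, 11]{LP}. Testing power series
on products of projective spaces goes back to Quillen \cite{Q}.

What we replace is the core of the original proof,
\cite[Sections 7--10, 12]{LP}. There, the group law is obtained from an
extended double point relation, pull-backs along non-smooth morphisms
constructed by a moving lemma and resolution of singularities, and
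decompositions of admissible towers over Milnor hypersurfaces. The
section axiom then requires a second universal calculation, on the
total space of $O(1,-1)$. None of these is needed here. Nor do we quote
the surjectivity of $\vartheta$ from \cite{LM}.

The degeneration behind \eqref{intro} is known. Deformation to the
normal cone, with a line bundle twisted by the exceptional divisor, is
applied to surfaces in \cite[Section 14.4]{LP} and in all dimensions by
Lee and Pandharipande \cite[Section 2]{LeeP}, in arguments which take
Theorem \ref{main} as an input.

The closest precedent is the work of Annala and Yokura
\cite[Section 6]{AY}. They iterate the case $M=O$ of the degeneration,
through explicit towers of $\P^1$-bundles, to obtain a formal group law
in derived precobordism. Our proof of Theorem \ref{taylor} adapts their
iteration. Annala extends that group law to all line bundles in
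\cite{A1}, and the twist by $O_{\P^1}(1)$ which keeps our bundles
globally generated occurs in \cite[Section 4]{A2}. In the derived
theories, cycles and cobordisms may be singular and the section axiom
holds by definition, so those results do not supply the relations
needed in $\omega_*$.

Our contribution is to state the formula for arbitrary operations, so
that no tower has to be examined, and to deduce the section axiom from
the same formula.

\section{The map $\omega_*\to\Omega_*$}

\subsection{$\Omega_*$}\label{Om}
Let $\L$ be the Lazard ring. It is generated by the coefficients of the
universal commutative one-dimensional formal group law
$$F_\L(u,v)=u+v+uv\,F^{1,1}(u,v).$$
The coefficient of $u^iv^j$ in $F_\L$ has degree $i+j-1$.

By the construction of \cite[Section 2.4]{LM}, $\Omega_*(X)$ is the
$\L$-module with the following presentation. The generators are
isomorphism classes
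$$[f:Y\to X;L_1,\dots,L_r]$$
of degree $\dim Y-r$, where $f$ is projective, $Y\in\Sm_k$, and the
$L_i$ form an unordered list of $r\geq0$ line bundles on $Y$. Disjoint
union is addition. There are three kinds of relations.
\begin{enumerate}
\item[(Dim)] A generator vanishes if, for some smooth morphism $Y\to Z$
in $\Sm_k$, more than $\dim Z$ of the $L_i$ are pulled back from $Z$.
\item[(Sect)] For a smooth divisor $D\subset Y$,
$$[f;L_1,\dots,L_r,O(D)]=[f|_D;L_1|_D,\dots,L_r|_D].$$
\item[(FGL)] For line bundles $L,M$ on $Y$,
$$[f;L_1,\dots,L_r,L\otimes M]=F_\L(u,v)\,[f;L_1,\dots,L_r],$$
where $u$ appends $L$ to the list and $v$ appends $M$. The sum is
finite by (Dim).
\end{enumerate}
Push-forwards, smooth pull-backs, and external products are defined on
generators as for $\omega_*$. For a line bundle $L$ on $X$, the operator
$\cn(L)$ appends $f^*L$ to the list. We use nothing about $\Omega_*$
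beyond these definitions.

\subsection{Double point relations in $\Omega_*$}

\begin{prop}\label{theta}
Relation \eqref{dpr} holds in $\Omega_*(X)$.
\end{prop}

\begin{proof}
By push-forward, we may assume $X=W$. Since
$O(W_\zeta)\cong O(A)\otimes O(B)$, relations (FGL) and (Sect) give
\begin{equation}\label{corr}
[W_\zeta\to W]=[A\to W]+[B\to W]+j_*e(D,N),
\end{equation}
where $j:D\to W$ is the inclusion and
$$e(D,N)=F^{1,1}\big(\cn(N^{-1}),\cn(N)\big)(1_D)\in\Omega_*(D).$$

The class $e(D,N)$ can be computed from any degeneration with the same
$D$ and $N$. The bundle $Q=\P_D(O\oplus N)$ has a section $D\subset Q$
with normal bundle $N$. Blow up $Q\times\P^1$ along $D\times0$. The
fiber over $\infty$ and both components of the fiber over $0$ are
isomorphic to $Q$ over $D$. The two components meet in $D$, with normal
bundles $N$ and $N^{-1}$. Pushing \eqref{corr} for this family forward
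to $D$, we find
$$[Q\to D]=2[Q\to D]+e(D,N).$$
Hence $e(D,N)=-[Q\to D]$, and \eqref{corr} becomes \eqref{dpr}.
\end{proof}

The map $\vartheta$ is therefore well defined. It respects degrees,
push-forwards, smooth pull-backs, and products, since it does so on
generators.

\section{Chern classes of globally generated bundles}\label{cc1}

\subsection{Bertini's theorem}
Let $L$ be a line bundle on $X\in\Sm_k$ generated by a finite
dimensional space $V$ of sections, and let $Z\to X$ be a morphism in
$\Sm_k$. Say $s\in V$ is \emph{transverse on $Z$} if its pull-back to
$Z$ cuts out a smooth divisor. A general $s$ is transverse on $Z$: the
scheme $\{(z,s)\mid s(z)=0\}$ is a vector bundle over $Z$, and generic
smoothness applies to its projection to $V$. As $k$ is infinite, a
section defined over $k$ can be chosen transverse on finitely many
given $Z$. We make no other use of the characteristic.

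\subsection{Definition}

\begin{lem}\label{chern}
There is an operation $c$ in one variable such that
$$c(L)[f:Y\to X]=[H\to X]$$
for every smooth divisor $H\subset Y$ with $O(H)\cong f^*L$. The
operators $c(L)$ on $\omega_*(X)$ are $\omega_*(k)$-linear and commute
with each other. Any product of more than $\dim X$ of them is zero, and
$c(O)=0$.
\end{lem}

\begin{proof}
A divisor $H$ exists by Bertini. Let $H$ and $H'$ be two choices, with
equations $s$ and $s'$. To compare their classes, we may assume they
meet transversely, since a general third choice is transverse to both.
Then the pencil
$$\{t_0s+t_1s'=0\}\subset Y\times\P^1$$
is smooth, with fibers $H$ and $H'$ over $0$ and $\infty$. Relation
\eqref{dpr} with $B=\emptyset$ gives $[H\to X]=[H'\to X]$.

Given a relation \eqref{dpr}, choose a section of $L$ transverse on
$W$, $W_\zeta$, $A$, $B$, and $D$. Its zero scheme $W'\subset W$ is a
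double point degeneration $\pi'$ with regular value $\zeta$, and
$\P(\pi')$ is the restriction of $\P(\pi)$ to $D\cap W'$. So $c(L)$
takes the relation for $W$ to the relation for $W'$, and is defined on
$\omega_*(X)$.

The formula for $c(L)$ shows linearity, compatibility with $f_*$ and
$g^*$, and $c(O)=0$. Both $c(L)c(M)$ and $c(M)c(L)$ send $[Y\to X]$ to
the intersection of a transverse pair of smooth divisors of $L$ and $M$
on $Y$.

Finally, given $[Y\to X]$ and $L_1,\dots,L_n$, choose sections on $X$
one at a time, each transverse on the common zero scheme of the earlier
ones, both in $X$ and in $Y$. If $n>\dim X$, the last zero scheme in $X$
is empty. So is its preimage in $Y$, which represents
$c(L_1)\cdots c(L_n)[Y\to X]$.
\end{proof}

Consequently, $P(c(L_1),\dots,c(L_r))$ is an operation for every power
series $P$ over $\omega_*(k)$.

\subsection{Independence}

\begin{lem}\label{indep}
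Let $P\in\omega_*(k)[[u_1,\dots,u_r]]$. If
$$P\big(c(L_1),\dots,c(L_r)\big)(1_Y)=0$$
for all $Y\in\Sm_k$ and all globally generated $L_i$, then $P=0$. The
same holds for $\Omega_*$ and $\cn$.
\end{lem}

\begin{proof}
Suppose $a\,u_1^{n_1}\cdots u_r^{n_r}$ is a nonzero term of $P$ of least
total degree. Take $Y=\P^{n_1}\times\dots\times\P^{n_r}$, with $L_i$ the
hyperplane bundle of the $i$th factor. Any other term of $P$ is
divisible by some $u_i^{n_i+1}$, and so kills $1_Y$. The chosen term
gives $a$ times the class of a $k$-point. Pushing forward to $\Spec k$
yields $a=0$, a contradiction. By (Sect), the same calculation is valid
in $\Omega_*$.
\end{proof}

\section{Divided differences}\label{dd}

\subsection{Definition}
Let $\Phi$ be an operation in $r\geq1$ variables, and abbreviate
$L_2,\dots,L_r$ by $L_\bullet$. For globally generated $L$ and $M$ on
$X$, consider
$$q:\P(L\oplus M)\to X.$$
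The quotient $O(1)$ of $q^*(L\oplus M)$ is globally generated, so we may
define
$$\partial\Phi(L,M,L_\bullet)=
q_*\circ\Big(\Phi\big(O(1),q^*L_\bullet\big)
-\Phi\big(q^*M,q^*L_\bullet\big)\Big)\circ q^*.$$
The formation of $q$ and $O(1)$ commutes with base change on $X$. By the
base change identity, $\partial\Phi$ is an operation in $r+1$ variables.

The name comes from Chow theory, where the same construction takes a
polynomial $P(u)$ in the first Chern class to $(P(u)-P(v))/(u-v)$.

\subsection{The difference formula}

\begin{prop}\label{diff}
Let $L,M,L_\bullet$ be globally generated line bundles on $Y\in\Sm_k$,
and let $i:D\to Y$ be a smooth divisor with $L\cong M(D)$. For every
operation $\Phi$,
$$\big(\Phi(L,L_\bullet)-\Phi(M,L_\bullet)\big)(1_Y)
=\partial\Phi(L,M,L_\bullet)[D\to Y].$$
\end{prop}

\begin{proof}
Let $W$ be the blow-up of $Y\times\P^1$ along $D\times0$, with
projections $\nu:W\to Y$ and $\pi:W\to\P^1$. The fiber of $\pi$ over $0$
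consists of the strict transform $Y_0\cong Y$ and the exceptional
divisor $E$, meeting transversely along $D\subset Y_0$. Thus, in
$\omega_*(W)$,
\begin{equation}\label{dnc}
[W_\infty\to W]-[Y_0\to W]=[E\to W]-[\P(\pi)\to W].
\end{equation}

Let $\sI$ be the ideal sheaf of $D\times0$, and let $T=O_{\P^1}(1)$. The
equations of $0\in\P^1$ and of $D\subset Y$ are sections of $T$ and of
$L\otimes M^{-1}$. Multiplication by them defines a surjection
\begin{equation}\label{surj}
L\oplus(M\otimes T)\to\sI\otimes L\otimes T
\end{equation}
on $Y\times\P^1$. Hence the line bundle
$$\sL=L\otimes T\otimes O(-E)$$
on $W$ is a quotient of $L\oplus(M\otimes T)$, and is globally
generated.

The four $W$-schemes in \eqref{dnc}, and the pull-backs of $\sL$ to
them, are as follows:
$$
\begin{array}{c|c|c|c|c}
 & W_\infty & Y_0 & E & \P(\pi)\\ \hline
\text{as a $Y$-scheme} & Y & Y & \P_D(L\oplus M) & \P_D(L\oplus M)\\
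\text{pull-back of }\sL & L & M & O(1) & q^*M
\end{array}
$$
The first two columns hold because $E$ misses $W_\infty$ and cuts out
$D$ on $Y_0$. For the third, $E=\P(\sI/\sI^2)$ has tautological quotient
$O(-E)|_E$, and \eqref{surj} restricts on $D\times0$ to an isomorphism
of rank two bundles
$$(L\oplus M)|_D\cong\sI/\sI^2\otimes L.$$
For the fourth, the normal bundle of $D$ in $Y_0$ is $L\otimes M^{-1}$,
and $\P(\pi)\to W$ factors through $D\subset Y_0$.

Now apply $\nu_*\circ\Phi(\sL,\nu^*L_\bullet)$ to \eqref{dnc}. Since
$\Phi$ commutes with push-forward, a term $[h:Z\to W]$ is sent to
$(\nu h)_*\Phi(h^*\sL,L_\bullet)(1_Z)$. By the table, the left side
becomes the left side of the Proposition, and the right side becomes
$$i_*\,\partial\Phi(i^*L,i^*M,i^*L_\bullet)(1_D)
=\partial\Phi(L,M,L_\bullet)[D\to Y].$$
The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{taylor}}
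Uniqueness is Lemma \ref{indep}. For existence, note that an operation
is determined by its values on the classes $1_Y$, since
$[f:Y\to X]=f_*1_Y$.

Apply Proposition \ref{diff} with $M=O$ and with $D$ a smooth divisor of
$L=L_1$. Since $[D\to Y]=c(L_1)(1_Y)$, we obtain an equality of
operations
$$\Phi(L_1,L_\bullet)=\Phi(O,L_\bullet)
+\partial\Phi(L_1,O,L_\bullet)\circ c(L_1).$$
Treat $\Phi(O,L_\bullet)$ in the same way in the variable $L_2$, and
continue until all the bundles are trivial. By compatibility with
pull-back along $Y\to\Spec k$, the operator $\Phi(O,\dots,O)$ is
multiplication by its value $a\in\omega_*(k)$ on $1_{\Spec k}$.
Therefore
$$\Phi=a+\sum_{i=1}^r\Phi_i\circ c(L_i)$$
for some operations $\Phi_i$ in $L_1,\dots,L_r$.

Expand each $\Phi_i$ likewise, and repeat. After $n$ steps, $\Phi$ is
the sum of a polynomial $P_n(c(L_1),\dots,c(L_r))$ of degree less than
$n$ and of terms
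$$\Psi\circ c(L_{i_1})\cdots c(L_{i_n})$$
with $\Psi$ an operation. These terms vanish on $\omega_*(X)$ once
$n>\dim X$. Since $P_{n+1}-P_n$ involves only monomials of degree $n$,
the $P_n$ converge to the required series. \qed

\section{The formal group law}\label{fgl}

\subsection{Construction}
The rule $(L,M)\mapsto c(L\otimes M)$ is an operation. By Theorem
\ref{taylor}, there is a series $F\in\omega_*(k)[[u,v]]$ with
\begin{equation}\label{F}
c(L\otimes M)=F\big(c(L),c(M)\big)
\end{equation}
for globally generated $L$ and $M$. The tensor product is unital,
commutative, and associative, and $c(O)=0$. Lemma \ref{indep} turns
these facts into the identities
$$F(u,0)=u,\quad F(u,v)=F(v,u),\quad F(F(u,v),w)=F(u,F(v,w)).$$
So $F$ is a formal group law. Let
$$\phi:\L\to\omega_*(k)$$
be the ring homomorphism taking $F_\L$ to $F$. Let $F^-(u,v)$ be the
formal difference, characterized by $F(F^-(u,v),v)=u$.

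\subsection{Arbitrary line bundles}

\begin{prop}\label{ext}
For $X\in\Sm_k$, the definition of $c(L)$ extends to all line bundles on
$X$, with the following properties.
\begin{enumerate}
\item[(i)] The $c(L)$ are $\omega_*(k)$-linear and commute with each
other. Any product of more than $\dim X$ of them is zero.
\item[(ii)] Equation \eqref{F} holds for all $L$ and $M$.
\item[(iii)] The $c(L)$ commute with projective push-forward and smooth
pull-back in $\Sm_k$, in the sense of Section \ref{ops}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the $\omega_*(k)$-span of the nonempty products of operators
$c(L)$ on $\omega_*(X)$, with $L$ globally generated. By Lemma
\ref{chern}, $J$ is a commutative nilpotent algebra without unit. Hence
$F$ defines an abelian group law on $J$.

By \eqref{F}, $c$ is a homomorphism to $(J,F)$ from the submonoid of
$\Pic(X)$ formed by the globally generated bundles. This submonoid
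generates $\Pic(X)$ as a group, because $X$ is quasi-projective. So $c$
extends uniquely to a homomorphism $\Pic(X)\to(J,F)$, which proves (i)
and (ii). Explicitly,
\begin{equation}\label{minus}
c(L\otimes M^{-1})=F^-\big(c(L),c(M)\big)
\end{equation}
for globally generated $L$ and $M$. The right side is an operation,
which proves (iii).
\end{proof}

\section{The section axiom}\label{sect}

\begin{prop}\label{section}
For every smooth divisor $D$ on $Y\in\Sm_k$,
$$c(O(D))(1_Y)=[D\to Y]\in\omega_*(Y).$$
\end{prop}

\begin{proof}
Let $G(u,v)$ be the series of the operation $\partial c$. Proposition
\ref{diff} for $\Phi=c$ says
\begin{equation}\label{G}
\big(c(L)-c(M)\big)(1_Y)=G\big(c(L),c(M)\big)[D\to Y]
\end{equation}
whenever $L\cong M(D)$ and $M$ are globally generated.

We first identify $G$. Let $K$ and $M$ be any globally generated line
bundles on any $Y\in\Sm_k$. In \eqref{G}, take $L=K\otimes M$ and let
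$D$ be a smooth divisor of $K$. Then $[D\to Y]=c(K)(1_Y)$ by Lemma
\ref{chern}, so \eqref{F} and Lemma \ref{indep} give
$$F(w,v)-v=G\big(F(w,v),v\big)\,w.$$
The coefficient of $w$ shows $G(0,0)=1$. Substituting $w=F^-(u,v)$
yields
\begin{equation}\label{unit}
u-v=G(u,v)\,F^-(u,v).
\end{equation}

Now let $D\subset Y$ be arbitrary. Choose $M$ so that $M$ and $L=M(D)$
are globally generated. By \eqref{unit} and \eqref{minus}, equation
\eqref{G} reads
$$G\big(c(L),c(M)\big)\,c(O(D))(1_Y)=G\big(c(L),c(M)\big)[D\to Y].$$
The operator $G(c(L),c(M))$ is the identity plus a nilpotent, and may be
cancelled.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\subsection{The map $\Omega_*\to\omega_*$}
Let $X\in\Sch_k$, and make $\omega_*(X)$ an $\L$-module through $\phi$.
Define an $\L$-linear map $\tau:\Omega_*(X)\to\omega_*(X)$ by
$$\tau[f:Y\to X;L_1,\dots,L_r]=f_*\,c(L_1)\cdots c(L_r)(1_Y).$$
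The Chern operators here act on $Y\in\Sm_k$, so no hypothesis on $X$ is
needed. The order of the $L_i$ is immaterial by Proposition
\ref{ext}(i). We check the three relations.

For (Dim), let $g:Y\to Z$ be smooth, with $L_j=g^*M_j$ for $j\leq n$ and
$n>\dim Z$. By Proposition \ref{ext}(i) and (iii),
$$c(L_1)\cdots c(L_n)(1_Y)=g^*\,c(M_1)\cdots c(M_n)(1_Z)=0.$$
For (Sect), let $i:D\to Y$ be a smooth divisor. By Propositions
\ref{section} and \ref{ext}(iii),
$$c(L_1)\cdots c(L_r)\,c(O(D))(1_Y)
=i_*\,c(i^*L_1)\cdots c(i^*L_r)(1_D).$$
Relation (FGL) is respected by Proposition \ref{ext}(ii). Thus $\tau$ is
well defined. The case $r=0$ of the definition shows
$\tau\circ\vartheta=\id$.

\subsection{Surjectivity}
Let $Y\in\Sm_k$. For globally generated $L$, Lemma \ref{chern} and
(Sect) give
\begin{equation}\label{comm}
\vartheta\circ c(L)=\cn(L)\circ\vartheta
\end{equation}
on $\omega_*(Y)$. Applying $\vartheta$ to \eqref{F} and comparing with
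(FGL), we find
$$\vartheta(F)\big(\cn(L),\cn(M)\big)(1_Y)
=F_\L\big(\cn(L),\cn(M)\big)(1_Y)$$
for globally generated $L$ and $M$. By Lemma \ref{indep} for $\Omega_*$,
the series $\vartheta(F)$ is the image of $F_\L$ in
$\Omega_*(k)[[u,v]]$. The coefficients of $F_\L$ generate $\L$, so
$\vartheta\circ\phi$ is the structure map $\L\to\Omega_*(k)$. Hence
$\vartheta$ is $\L$-linear.

By (FGL), the operators $\cn$ satisfy \eqref{minus} with the formal
difference of $F_\L$. Therefore \eqref{comm} holds for every line bundle
on $Y$, and
$$\vartheta\tau[f;L_1,\dots,L_r]
=f_*\,\cn(L_1)\cdots\cn(L_r)(1_Y)=[f;L_1,\dots,L_r].$$
These classes generate $\Omega_*(X)$ over $\L$, so
$\vartheta\circ\tau=\id$. \qed

\begin{thebibliography}{9}

\bibitem{A1} T. Annala,
\emph{Chern classes in precobordism theories},
J. Eur. Math. Soc. \textbf{25} (2023), 1379--1422.

\bibitem{A2} T. Annala,
\emph{Base independent algebraic cobordism},
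arXiv:2012.08814.

\bibitem{AY} T. Annala and S. Yokura,
\emph{Bivariant algebraic cobordism with bundles},
arXiv:1911.12484.

\bibitem{LeeP} Y.-P. Lee and R. Pandharipande,
\emph{Algebraic cobordism of bundles on varieties},
J. Eur. Math. Soc. \textbf{14} (2012), 1081--1101.

\bibitem{LM} M. Levine and F. Morel,
\emph{Algebraic cobordism},
Springer Monographs in Mathematics, Springer, Berlin, 2007.

\bibitem{LP} M. Levine and R. Pandharipande,
\emph{Algebraic cobordism revisited},
Invent. Math. \textbf{176} (2009), 63--130.
Section numbers refer to the May 2006 version, arXiv:math/0605196.

\bibitem{Q} D. Quillen,
\emph{Elementary proofs of some results of cobordism theory using
Steenrod operations},
Adv. Math. \textbf{7} (1971), 29--56.

\end{thebibliography}

\end{document}
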